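\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title{A short proof of the existence and characterization of ergodic pairs\\ for singular or degenerate fully nonlinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\def\R{\mathbb R}
\def\grad{\nabla}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Birindelli, Demengel and Leoni on the ergodic problem for the operator $-|\grad u|^\alpha F(D^2u)+|\grad u|^\beta$. Their a priori Lipschitz estimate is replaced by a Harnack-type inequality, which follows from one doubling of variables and gives both local bounds and equicontinuity. The other tools are a boundary barrier and an exponential perturbation of subsolutions. The forcing term need only be bounded and continuous, and no smoothness of $F$ is required.
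\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain of class $\mathcal C^2$, and let $1<\beta\le2$. Lasry and Lions \cite{LL} proved that the equation
$$-\Delta v+|\grad v|^\beta=f+c\quad\hbox{in }\Omega$$
has a solution tending to $+\infty$ at the boundary for exactly one constant $c$. Porretta \cite{P} showed how such a pair $(c,v)$ arises from discounted Dirichlet problems, and Leonori and Porretta \cite{LP} treated the $p$--Laplacian. The fully nonlinear theory is due to Birindelli, Demengel and Leoni \cite{BDL}. Our purpose is to prove their two main theorems in a simpler way.

Throughout the paper, $F$ is a continuous function on the symmetric $N\times N$ matrices such that, for some $0<a\le A$,
\begin{equation}\label{ell}
a\,{\rm tr}\,Y\le F(X+Y)-F(X)\le A\,{\rm tr}\,Y,\qquad F(tX)=tF(X)
\end{equation}
for all $X$, all $Y\ge0$ and all $t>0$. We fix $\alpha>-1$ and $\alpha+1<\beta\le\alpha+2$, and we write
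$$G[u]=-|\grad u|^\alpha F(D^2u)+|\grad u|^\beta .$$
Equations are understood in the viscosity sense of Definition \ref{visc}. We call $(c,v)\in\R\times\mathcal C(\Omega)$ an \emph{ergodic pair}, and $c$ an \emph{ergodic constant}, if
\begin{equation}\label{erg}
G[v]=f+c\ \hbox{ in }\Omega,\qquad v(x)\to+\infty\ \hbox{ as }x\to\partial\Omega .
\end{equation}

\begin{theo}\label{T1}
Let $f$ be bounded and continuous in $\Omega$. For every $\lambda>0$ the problem
\begin{equation}\label{Dl}
G[u]+\lambda|u|^\alpha u=f\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega
\end{equation}
has a unique solution $u_\lambda\in\mathcal C(\overline\Omega)$. Its behavior as $\lambda\to0$ is determined by the problem
\begin{equation}\label{D0}
G[u]=f\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega .
\end{equation}
\begin{enumerate}
\item If \eqref{D0} has a bounded subsolution, then $(u_\lambda)$ is bounded and, along a sequence $\lambda_n\to0$, it converges uniformly to a solution of \eqref{D0}.
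\item If \eqref{D0} has no solution, then, along a sequence $\lambda_n\to0$ and locally uniformly in $\Omega$:
\begin{enumerate}
\item $u_\lambda\to-\infty$;
\item $\lambda|u_\lambda|^\alpha u_\lambda\to-c_\Omega$, for a constant $c_\Omega\ge0$;
\item $u_\lambda+|u_\lambda|_\infty\to v$, where $(c_\Omega,v)$ is an ergodic pair and $\min_\Omega v=0$.
\end{enumerate}
\end{enumerate}
\end{theo}

For an open set $U\subset\Omega$, let
$$\mu^\star(U)=\inf\{\mu\in\R\,:\ G[\varphi]\le f+\mu\hbox{ in }U\hbox{ for some }\varphi\in\mathcal C(\overline U)\},$$
and put $\mu^\star=\mu^\star(\Omega)$. We denote by $\Omega_\rho$ the set of points of $\Omega$ at distance greater than $\rho$ from $\partial\Omega$.

\begin{theo}\label{T2}
Let $f$ be bounded and continuous in $\Omega$. An ergodic constant $c_\Omega$ exists, and it has the following properties.
\begin{enumerate}
\item It is the only ergodic constant.
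\item $c_\Omega=\mu^\star$.
\item It is nondecreasing with respect to the domain, and continuous in the sense that $c_{\Omega_\rho}\to c_\Omega$ as $\rho\to0^+$.
\item Assume that $\alpha=0$ or that $\sup_\Omega f+c_\Omega<0$. Then the infimum $\mu^\star$ is not achieved, and $c_{\Omega'}<c_\Omega$ for every $\mathcal C^2$ domain $\Omega'\subset\subset\Omega$.
\end{enumerate}
\end{theo}

These are Theorems 1.1 and 1.2 of \cite{BDL}, with two hypotheses removed. There $f$ is locally Lipschitz continuous and, in the second theorem, $F(\grad d\otimes\grad d)$ is of class $\mathcal C^2$ near $\partial\Omega$, where $d$ is the distance to the boundary. The meaning of continuity in item 3, and the scope of the assumption in item 4, are those of the proofs in \cite{BDL}. Continuity from outside is added in Remark \ref{outer}.

The main difficulty is to obtain compactness for $u_\lambda-\min u_\lambda$ while $|u_\lambda|_\infty\to\infty$. In \cite{BDL} it comes from an interior gradient bound independent of $|u_\lambda|_\infty$. That bound extends one of Capuzzo Dolcetta, Leoni and Porretta \cite{CDLP}, and it takes several pages of matrix estimates, with separate arguments according to the sign of $\alpha$. Later work on related problems, such as \cite{BGI}, also relies on a gradient bound, in the form given by Armstrong and Tran \cite{AT}.

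No gradient bound is needed here. We show in Section \ref{sH} that, if $v\ge0$ and $G[v]$ is bounded, then for each fixed $\theta<1$
\begin{equation}\label{intro}
\theta v(x)\le v(y)+L_\theta|x-y|\qquad\hbox{for nearby interior points }x,y,
\end{equation}
with $L_\theta$ independent of $v$. For $\theta=1/2$ this is a Harnack inequality, and for $\theta$ close to $1$ it gives equicontinuity. The proof is short because the factor $\theta$ gains a fixed fraction of $|\grad v|^\beta$, which absorbs all the errors.

The closest earlier argument is the oscillation bound of Ley and Nguyen \cite[Lemma 2.1]{LN} on the torus. The idea of comparing a solution, normalized by its minimum, with a multiple of itself in doubled variables is taken from there. Test functions which blow up are used for localization in \cite{CDLP,AT}. What we add is the particular test function \eqref{test}, which makes the argument local, and the observation that \eqref{intro} supplies all the compactness required.

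Theorem \ref{T1} is proved in Section \ref{sT1}, by the scheme of \cite{P,BDL} and with a barrier of the type introduced in \cite{LL}. In Section \ref{sS}, a direct construction of strict subsolutions takes the place of the comparison principle without zero order terms of \cite{BDL}. In Section \ref{sE} we deduce Theorem \ref{T2} from Theorem \ref{T1} and the same barrier, so that explosive solutions of the discounted equation are never constructed. We neither use nor recover the Lipschitz estimates of \cite{BDL,BDL1}. From the theory of viscosity solutions we take only the theorem of sums and the standard stability and Perron arguments of \cite{CIL}.

\bigskip
\noindent{\bf Notations}
\begin{itemize}
\item $d$ is the signed distance to $\partial\Omega$, positive in $\Omega$. Near $\partial\Omega$ it is of class $\mathcal C^2$ and $|\grad d|=1$. Thus $\Omega_\rho=\{d>\rho\}$.
\item $m=\beta-\alpha\in(1,2]$, so that $G[u]=|\grad u|^\alpha\big(|\grad u|^m-F(D^2u)\big)$.
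\item $h(t)=\int_t^1\tau^{-1/(m-1)}\,d\tau$. On $(0,1]$ we have
\begin{equation}\label{h}
h\ge0,\qquad h'\le-1,\qquad h''=\frac{|h'|^m}{m-1},\qquad h(0^+)=+\infty .
\end{equation}
\item $q>\max\{2,\frac{\alpha+2}{\alpha+1}\}$ is fixed. Then $G[k|x|^q]\to0$ as $x\to0$, for every constant $k\ne0$.
\end{itemize}

\section{A priori Harnack-type estimates}\label{sH}

We first collect the basic facts on viscosity solutions. The definition is that of \cite{BD,BDL1}.

\begin{defi}\label{visc}
Let $g$ be continuous in $U\times\R$. An upper semicontinuous function $u:U\to\R$ is a subsolution of $G[u]=g(x,u)$ if, at every $x_0\in U$:
\begin{enumerate}
\item[(i)] $G[\phi](x_0)\le g(x_0,u(x_0))$ whenever $\phi\in\mathcal C^2$, $\grad\phi(x_0)\ne0$ and $u-\phi$ has a local maximum at $x_0$;
\item[(ii)] $0\le g(x_0,u(x_0))$ if $u$ is constant near $x_0$.
\end{enumerate}
We then write $G[u]\le g$. Supersolutions are defined symmetrically, and a solution is both a subsolution and a supersolution.
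\end{defi}

We recall the theorem of sums \cite[Theorem 3.2]{CIL}. Let $u$ and $-v$ be upper semicontinuous, and let $\phi$ be $\mathcal C^2$ near a local maximum point $(x,y)$ of $u(x)-v(y)-\phi(x,y)$. For every $\epsilon>0$ there are matrices $X,Y$ with
$$(\grad_x\phi,X)\in\overline J^{2,+}u(x),\quad(-\grad_y\phi,Y)\in\overline J^{2,-}v(y),\quad
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\phi+\epsilon(D^2\phi)^2 .$$
Evaluating on vectors $(\xi,\xi)$, we get $X\le Y$ if $\phi$ depends only on $x-y$. In general, for small $\epsilon$,
\begin{equation}\label{sums}
X-Y\le D_z^2\,\phi(x+z,y+z)\big|_{z=0}+I .
\end{equation}

The next two lemmas are known (see \cite{BD,BDL1}). We include their proofs for completeness.

\begin{lemma}\label{flat}
If $G[u]\le g$ and $u-k|x-x_0|^q$ has a local maximum at $x_0$, then $g(x_0,u(x_0))\ge0$. The symmetric statement holds for supersolutions.
\end{lemma}

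\begin{proof}
Increasing $k$, we may assume that $k>0$ and that the maximum is strict in a closed ball $B$ centered at $x_0$. Let $x_z$ maximize $u-k|\cdot-z|^q$ in $B$. As $z\to x_0$, we have $x_z\to x_0$ and $u(x_z)\to u(x_0)$. If $x_z\ne z$ along a sequence $z\to x_0$, we apply (i) at $x_z$ and pass to the limit. Otherwise $u(x)-u(z)\le k|x-z|^q$ for all $x,z$ near $x_0$. Then $u$ is constant near $x_0$, and (ii) applies.
\end{proof}

\begin{lemma}\label{touch}
Let $G[u]\le g_1(x,u)$ and $G[v]\ge g_2(x,v)$ in a bounded open set $U$. If $\limsup_{x\to\partial U}(u-v)<\sup_U(u-v)$, then
$$g_2(\bar x,v(\bar x))\le g_1(\bar x,u(\bar x))$$
at some maximum point $\bar x\in U$ of $u-v$.
\end{lemma}

\begin{proof}
Take an open set $V\subset\subset U$ containing all the maximum points of $u-v$. Let $(x_j,y_j)$ maximize $u(x)-v(y)-j|x-y|^q$ in $\overline V\times\overline V$. Along a subsequence, $x_j$ and $y_j$ tend to a maximum point $\bar x$, with $u(x_j)\to u(\bar x)$ and $v(y_j)\to v(\bar x)$. If $x_j\ne y_j$, the theorem of sums gives jets with the same nonzero gradient and with $X\le Y$. Hence $g_2(y_j,v(y_j))\le g_1(x_j,u(x_j))$. If $x_j=y_j$, the same inequality follows from Lemma \ref{flat}. Now let $j\to\infty$.
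\end{proof}

In particular, we have the following \emph{comparison principle}. If $g_1(x,s)<g_2(x,t)$ whenever $s>t$, and $\limsup_{x\to\partial U}(u-v)\le0$, then $u\le v$ in $U$. It applies to \eqref{Dl}, and also when $g_1<g_2$ depend only on $x$.

\begin{rema}\label{standard}
As in \cite{IS,OS}, call $\phi\in\mathcal C^2$ \emph{admissible} at $x_0$ if either $\grad\phi(x_0)\ne0$, or $\phi=c+k|x-x_0|^q$ near $x_0$ for some $c,k\in\R$. In the second case set $G[\phi]=0$ where $\grad\phi=0$. By Lemma \ref{flat}, $u$ is a subsolution if and only if the inequality in (i) holds for all admissible test functions.

Admissibility at $x_0$ and the value $G[\phi](x_0)$ are unchanged if we add a constant or $\pm|x-x_0|^q$ to $\phi$. Moreover, near $x_0$ the function $\phi$ remains admissible, $G[\phi]$ is continuous, and $\phi$ solves $G[u]=G[\phi](x)$. These are the properties of test functions on which the arguments of \cite[Sections 4 and 6]{CIL} rest. Consequently:
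\begin{itemize}
\item the maximum of two subsolutions is a subsolution, and symmetrically for supersolutions;
\item solutions are stable under locally uniform convergence of $u$ and $g$;
\item Perron's method applies: if the comparison principle holds, and a subsolution and a supersolution in $\mathcal C(\overline\Omega)$ vanish on $\partial\Omega$, then there is a solution in $\mathcal C(\overline\Omega)$ between them.
\end{itemize}

If $\alpha\ge0$, Definition \ref{visc} is equivalent to the usual one. Indeed, if $\phi\in\mathcal C^2$ and $u-\phi$ has a strict local maximum at $x_0$, Lemma \ref{touch} with $v=\phi$ and $g_2=G[\phi]$ gives the inequality in (i), even if $\grad\phi(x_0)=0$.
\end{rema}

We come to the main estimate.

\begin{prop}\label{harnack}
Let $K,R>0$ and $0<\theta<1$. There are $r\in(0,R)$ and $L>0$, depending only on $K,R,\theta,\alpha,\beta,A,N$, with the following property. If $v\ge0$ is continuous and $-K\le G[v]\le K$ in $B_{2R}(x_0)$, then
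$$\theta v(x_0)\le v(y)+L|y-x_0|\qquad\hbox{for }|y-x_0|\le r .$$
\end{prop}

\begin{proof}
Let $x_0=0$. Since $m>1$, we can fix $\Lambda\ge4/R$ so large that
$$\eta:=\theta^{1-m}\Big(1-\frac2{R\Lambda}\Big)^m-1>0 .$$
For $k\ge1$, set
\begin{equation}\label{test}
\phi(x,y)=k\,h\big(1-\omega(x,y)\big),\qquad\omega(x,y)=\frac{|x|^2}{R^2}+\Lambda|x-y| .
\end{equation}
The set $D=\{\omega<1\}$ is relatively compact in $B_{2R}\times B_{2R}$. The function $\phi$ is nonnegative in $D$ and tends to $+\infty$ at $\partial D$. We claim that, for $k$ large in terms of the listed quantities,
\begin{equation}\label{claim}
\theta v(x)-v(y)\le\phi(x,y)\qquad\hbox{in }D .
\end{equation}
Since $h(1)=0$, the choice $x=0$ then gives the result, with $r=1/(2\Lambda)$ and $L=k\Lambda|h'(1/2)|$.

If \eqref{claim} fails, the difference of its two sides has a positive maximum at some $(x,y)\in D$. As $v\ge0$, we have $x\ne y$. Put
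$$\tau=|h'(1-\omega(x,y))|\ge1,\qquad P=k\tau\Lambda,\qquad e=\frac{x-y}{|x-y|}.$$
Then $-\grad_y\phi=Pe$, while $p:=\grad_x\phi=Pe+2k\tau x/R^2$ satisfies
\begin{equation}\label{p}
|p-Pe|\le\frac{2P}{R\Lambda}\le\frac P2 .
\end{equation}
Below, $C$ denotes constants independent of $k$ and $v$. Translating $x$ and $y$ together does not change $|x-y|$. Hence, by \eqref{h},
$$D_z^2\,\phi(x+z,y+z)\big|_{z=0}=\frac{4k\tau^m}{m-1}\,\frac{x\otimes x}{R^4}+\frac{2k\tau}{R^2}\,I\le Ck\tau^mI .$$
By \eqref{sums} and \eqref{ell}, there are $(p,X)\in\overline J^{2,+}(\theta v)(x)$ and $(Pe,Y)\in\overline J^{2,-}v(y)$ with
$$F(X)-F(Y)\le Ck\tau^m\le Ck^{1-m}P^m .$$
Both gradients are nonzero, and the viscosity inequalities for $v$ read
$$\theta^{1-m}|p|^m-F(X)\le K\theta^{1+\alpha}|p|^{-\alpha},\qquad P^m-F(Y)\ge-KP^{-\alpha}.$$
Subtracting and using \eqref{p}, we find $\eta P^m\le Ck^{1-m}P^m+CP^{-\alpha}$. Since $P\ge k\Lambda$, it follows that
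$$\eta\le C\big(k^{1-m}+k^{-\beta}\big).$$
This is false for large $k$, because $m>1$ and $\beta>0$.
\end{proof}

\begin{coro}\label{compact}
Let $v_n\ge0$ be continuous, with $-K\le G[v_n]\le K$ in $\Omega$. Suppose that $v_n(x_n)$ is bounded, for points $x_n$ lying in a compact subset of $\Omega$. Then a subsequence of $(v_n)$ converges locally uniformly in $\Omega$.
\end{coro}

\begin{proof}
Let $E\subset\Omega$ be any compact connected set containing the points $x_n$. Proposition \ref{harnack} gives $r_\theta$ and $L_\theta$, independent of $n$, such that
$$\theta v_n(x)\le v_n(y)+L_\theta|x-y|\qquad\hbox{for }x,y\in E,\ |x-y|\le r_\theta .$$
Any point of $E$ is joined to $x_n$ by a chain in $E$ with a bounded number of steps of length at most $r_{1/2}$. Taking $\theta=1/2$, we obtain $v_n\le M$ in $E$, with $M$ independent of $n$. For every $\theta<1$ we now have
$$|v_n(x)-v_n(y)|\le(1-\theta)M+L_\theta|x-y|\qquad\hbox{for }x,y\in E,\ |x-y|\le r_\theta .$$
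Thus $(v_n)$ is equicontinuous in $E$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sT1}

All the boundary estimates come from the following computation. Define on $\partial\Omega$ the positive continuous function
$$b_0=\Big(\frac{F(\grad d\otimes\grad d)}{m-1}\Big)^{1/(m-1)}.$$

\begin{lemma}\label{barrier}
Let $K>0$ and $b\in\mathcal C^2(\R^N)$. For every sufficiently small $\delta\in(0,1/2)$ and every $|s|\le\delta$, the function $w=b\,h(d+s)$ satisfies in $\{|d|\le\delta,\ d+s>0\}$:
\begin{enumerate}
\item $G[w]\le-K$, if $0<b<b_0$ on $\partial\Omega$;
\item $G[w]\ge K$, if $b>b_0$ on $\partial\Omega$ or if $b<0$ on $\partial\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=d+s\in(0,2\delta]$. We have $h(t)\le t|\log t|\,|h'(t)|$ and $|h'(t)|=(m-1)t\,h''(t)$. Therefore, uniformly as $\delta\to0$,
$$\grad w=h'(t)\big(b\grad d+o(1)\big)\ne0,\qquad D^2w=h''(t)\big(b\grad d\otimes\grad d+o(1)\big).$$
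By \eqref{h},
$$G[w]=|h'(t)|^\beta|b|^\alpha\Big(|b|^m-\frac{F(b\grad d\otimes\grad d)}{m-1}+o(1)\Big).$$
On $\partial\Omega$, the leading term in parentheses equals $b(b^{m-1}-b_0^{m-1})$ if $b>0$, and it is positive if $b<0$. Since $|h'(t)|^\beta\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $K=2|f|_\infty+1$. Fix a constant $0<b<\min b_0$, and a $\delta$ for which Lemma \ref{barrier} applies to $b$ and to $-b$.

\smallskip
{\bf 1. Existence and first bounds.} Given $M\ge0$, choose $s\in(0,\delta]$ with $b\big(h(s)-h(\delta+s)\big)>M$. Define $\psi_M\in\mathcal C(\overline\Omega)$ by
$$\psi_M=\min\big\{M,\ b\big(h(s)-h(d+s)\big)\big\}\ \hbox{ in }\{0\le d\le\delta\},\qquad\psi_M=M\ \hbox{ in }\Omega_\delta .$$
This function is nonnegative and vanishes on $\partial\Omega$. If $\lambda M^{1+\alpha}=|f|_\infty$, Lemma \ref{barrier} shows that $\psi_M$ is a supersolution and $-\psi_M$ a subsolution of \eqref{Dl}. Perron's method and the comparison principle give a unique solution $u_\lambda$, and
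\begin{equation}\label{bounds}
\lambda|u_\lambda|_\infty^{1+\alpha}\le|f|_\infty,\qquad-2|f|_\infty\le G[u_\lambda]\le2|f|_\infty .
\end{equation}
The affine function $\ell(x)=K^{1/\beta}(x_1-\min_{\overline\Omega}x_1)$ is nonnegative and satisfies $G[\ell]=K$. By comparison, $u_\lambda\le\ell$ for all $\lambda$.

\smallskip
{\bf 2. The bounded case.} Suppose that $|u_\lambda|_\infty\le M$ along a sequence $\lambda\to0$. By \eqref{bounds}, comparison in $\{0<d<\delta\}$ with the functions $\pm b\big(h(s)-h(d+s)\big)$ gives $|u_\lambda|\le\psi_M$. Corollary \ref{compact}, applied to $u_\lambda+M$, gives a locally uniformly convergent subsequence. As $\psi_M$ vanishes on $\partial\Omega$, the convergence is uniform in $\overline\Omega$. By stability, the limit solves \eqref{D0}.

If $\varphi$ is a bounded subsolution of \eqref{D0}, then $\varphi-|\varphi|_\infty\le0$ is a subsolution of \eqref{Dl}. Hence $-2|\varphi|_\infty\le u_\lambda\le\ell$, and the first assertion follows.

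\smallskip
{\bf 3. The unbounded case.} Suppose that \eqref{D0} has no solution. By Step 2, $|u_\lambda|_\infty\to\infty$ as $\lambda\to0$. Since $u_\lambda\le\ell$, for small $\lambda$ the function $v_\lambda=u_\lambda+|u_\lambda|_\infty$ has minimum zero. On $\partial\Omega$ it equals $|u_\lambda|_\infty$.

Fix $s\in(0,\delta]$. As soon as $|u_\lambda|_\infty\ge b\,h(s)$, Lemma \ref{barrier} and comparison give
\begin{equation}\label{lower}
v_\lambda\ge b\big(h(d+s)-h(\delta+s)\big)>0\qquad\hbox{in }\{0\le d<\delta\}.
\end{equation}
So the zeros of $v_\lambda$ lie in the compact set $\{d\ge\delta\}$. By Corollary \ref{compact} and \eqref{bounds}, there is a sequence $\lambda_n\to0$ along which $v_\lambda\to v$ locally uniformly and $\lambda|u_\lambda|_\infty^{1+\alpha}\to c_\Omega\ge0$. Moreover $\min_\Omega v=0$.

Since $u_\lambda/|u_\lambda|_\infty=v_\lambda/|u_\lambda|_\infty-1\to-1$ locally uniformly, (a) and (b) hold. By stability, $G[v]=f+c_\Omega$. Finally, letting $\lambda\to0$ and then $s\to0$ in \eqref{lower}, we get $v\ge b\big(h(d)-h(\delta)\big)$ near $\partial\Omega$. Thus $v$ blows up at the boundary, which proves (c).
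\end{proof}

\section{Strict subsolutions for equations without zero order terms}\label{sS}

The result of this section is needed only for item 4 of Theorem \ref{T2}. Exponential changes of unknown are a classical tool for such equations; see \cite{BM,LPR} and \cite[Section 5]{BDL}. The one below requires no regularity of the subsolution beyond continuity.

\begin{prop}\label{strict}
Let $U$ be a bounded open set and let $g$ be bounded and continuous in $U$. Assume that $\alpha=0$ or that $\sup_Ug<0$. If $\varphi\in\mathcal C(\overline U)$ satisfies $G[\varphi]\le g$ in $U$, then there are $\eta>0$ and $w\in\mathcal C(\overline U)$ with $G[w]\le g-\eta$ in $U$.
\end{prop}

\begin{proof}
Take $\xi=0$ if $\alpha\ne0$. If $\alpha=0$, take $\xi\in\R^N$ with $|\xi|^\beta>\sup g$. Set
$$w=\varphi+\epsilon e^{k(\varphi+\xi\cdot x)},\qquad t=\epsilon k\,e^{k(\varphi+\xi\cdot x)} .$$
The constant $k>0$ is chosen below, and then $\epsilon>0$ is taken so small that $t\le1$ in $U$.

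We first compute as if $\varphi$ were smooth. With $p=\grad\varphi$,
$$\grad w=p+t(p+\xi),\qquad F(D^2w)\ge(1+t)F(D^2\varphi)+akt\,|p+\xi|^2 .$$
If $\alpha\ne0$, we obtain
$$G[w]\le(1+t)^{1+\alpha}g+\big((1+t)^\beta-(1+t)^{1+\alpha}\big)|p|^\beta-akt(1+t)^\alpha|p|^{\alpha+2}.$$
Here $(1+t)^\alpha\ge\frac12$ and $(1+t)^{1+\alpha}\ge1+\frac{1+\alpha}2t$. If $\alpha=0$, the convexity of $|\cdot|^\beta$ gives
$$G[w]\le(1+t)\big(g-|p|^\beta\big)+(1-t)|p|^\beta+t|2p+\xi|^\beta-akt\,|p+\xi|^2 .$$
In both cases,
\begin{equation}\label{H}
G[w]\le g+t\Big(H(p)-\frac{ak}2|p+\xi|^{\alpha+2}\Big),
\end{equation}
where, with $C$ depending only on $\beta$,
$$H(p)=\begin{cases}\frac{1+\alpha}2\sup g+C|p|^\beta&\hbox{if }\alpha\ne0,\\[1ex]
\sup g+|2p+\xi|^\beta-2|p|^\beta&\hbox{if }\alpha=0.\end{cases}$$
The function $H$ is continuous, $H(-\xi)<0$, and $H(p)=O(|p|^{\alpha+2})$ at infinity. Hence, for $k$ large, the expression in parentheses in \eqref{H} is at most $H(-\xi)/2$ for all $p$. We take $\eta=\frac12|H(-\xi)|\min_{\overline U}t>0$.

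To justify the computation, note that $s\mapsto s+\epsilon e^{k(s+\xi\cdot x)}$ is an increasing diffeomorphism of $\R$, smooth in $x$. So every test function touching $w$ from above is the image of one touching $\varphi$ from above, and we compute with the latter. If $\alpha=0$, all test functions are allowed, by Remark \ref{standard}. If $\alpha\ne0$, nonzero gradients correspond to nonzero gradients, and neither $\varphi$ nor $w$ is constant in any ball, because $g<0$.
\end{proof}

\section{Ergodic pairs}\label{sE}

\subsection{Existence and identification of ergodic constants}

\begin{prop}\label{exist}
The number $\mu^\star$ is finite. For every $\mu<\mu^\star$ there is an ergodic constant $c\ge\mu$.
\end{prop}

\begin{proof}
Constant functions show that $\mu^\star\le|f|_\infty$. For a lower bound, take a ball $B_r(x_0)\subset\subset\Omega$ and set
$$w=\big(r^q-|x-x_0|^q\big)^{-\sigma},\qquad\sigma=\frac1{m-1}.$$
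By the choice of $q$, $G[w]\to0$ at $x_0$. Since $(\sigma+1)m>\sigma+2$, the gradient term dominates near $\partial B_r(x_0)$, where $G[w]\to+\infty$. Hence $G[w]\ge-C$ in the ball, for some $C>0$. If $\varphi\in\mathcal C(\overline\Omega)$ and $G[\varphi]\le f+\mu$, Lemma \ref{touch} applied to $\varphi-w$ gives $\mu\ge-C-|f|_\infty$. So $\mu^\star$ is finite.

If $\mu<\mu^\star$, problem \eqref{D0} with right hand side $f+\mu$ has no solution. Theorem \ref{T1} gives an ergodic constant $c'\ge0$ for $f+\mu$, and $c=\mu+c'$ is an ergodic constant for $f$.
\end{proof}

The next result gives uniqueness and continuity together. As in \cite{LL,BDL}, we compare an ergodic function with a subsolution multiplied by a factor slightly less than $1$.

\begin{prop}\label{ident}
If $(c,u)$ is an ergodic pair in $\Omega$, then $c=\lim_{\rho\to0^+}\mu^\star(\Omega_\rho)$.
\end{prop}

\begin{proof}
Since $u\in\mathcal C(\overline{\Omega_\rho})$, we have $\mu^\star(\Omega_\rho)\le c$.

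For the opposite bound, let $K=|f|_\infty+|c|+1$ and $0<\theta<1$. By the Weierstrass theorem there is a polynomial $b$ with $\theta b_0<b<b_0$ on $\partial\Omega$. Choose $\delta$ so that Lemma \ref{barrier} applies to $b$ and to $b/\theta$, and so that $b>0$ in $\{|d|\le\delta\}$. Put $C=\max_{d=\delta}\big(b\,h(\delta)-u\big)$. Comparing $u$ with $b\,h(d+s)-C$ and letting $s\to0^+$, we get
\begin{equation}\label{below}
u\ge b\,h(d)-C\qquad\hbox{in }\{0<d\le\delta\}.
\end{equation}
Fix $r\in(0,\delta)$ so small that $(1-\theta)\,b\,h(r)>C+\max_{d=\delta}u$ on $\{d=r\}$. By continuity of $h$, all sufficiently small $\rho\in(0,r)$ satisfy
\begin{equation}\label{gap}
b\big(\theta h(r-\rho)-h(r)\big)+C<-\max_{d=\delta}u\qquad\hbox{on }\{d=r\}.
\end{equation}

For such a $\rho$, let $\varphi\in\mathcal C(\overline{\Omega_\rho})$ satisfy $G[\varphi]\le f+\mu$ in $\Omega_\rho$, with $\mu\le c$. Adding a constant, we assume that $\max_{d=\delta}\varphi=0$. Lemma \ref{barrier} with $s=-\rho$ and comparison give
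\begin{equation}\label{above}
\varphi\le\theta^{-1}b\,h(d-\rho)\qquad\hbox{in }\{\rho<d\le\delta\}.
\end{equation}
From \eqref{below}, \eqref{gap} and \eqref{above},
$$\max_{d=r}\,(\theta^2\varphi-u)<-\max_{d=\delta}u\le\max_{d=\delta}\,(\theta^2\varphi-u).$$
Moreover, since $\beta>1+\alpha$, we have $G[\theta^2\varphi]\le\kappa(f+\mu)$ with $\kappa=\theta^{2(1+\alpha)}$. Lemma \ref{touch} in $\Omega_r$ gives a point $\bar x$ with $f(\bar x)+c\le\kappa\big(f(\bar x)+\mu\big)$, and so $\mu\ge c-(\kappa^{-1}-1)K$.

We have shown that $\mu^\star(\Omega_\rho)\ge c-(\kappa^{-1}-1)K$ for all small $\rho$. It remains to let $\theta\to1$.
\end{proof}

\subsection{Properties of the ergodic constant: proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence follows from Proposition \ref{exist}. Restricting subsolutions shows that $\mu^\star(U)$ is nondecreasing in $U$.

\smallskip
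{\em Proof of 1.} The limit in Proposition \ref{ident} does not depend on the ergodic pair.

\smallskip
{\em Proof of 2.} Proposition \ref{ident} and the monotonicity of $\mu^\star(U)$ give $c_\Omega\le\mu^\star$. By Proposition \ref{exist} and uniqueness, $c_\Omega\ge\mu$ for every $\mu<\mu^\star$.

\smallskip
{\em Proof of 3.} Monotonicity follows from item 2. For small $\rho$, the set $\Omega_\rho$ is a $\mathcal C^2$ domain. Hence $c_{\Omega_\rho}=\mu^\star(\Omega_\rho)$, which tends to $c_\Omega$ by Proposition \ref{ident}.

\smallskip
{\em Proof of 4.} If $\mu^\star$ were achieved, Proposition \ref{strict} with $g=f+c_\Omega$ would give $\mu^\star\le\mu^\star-\eta$, which is absurd. Now let $\Omega'\subset\subset\Omega$, and let $(c_\Omega,u)$ be an ergodic pair in $\Omega$. Since $u\in\mathcal C(\overline{\Omega'})$, Proposition \ref{strict} in $\Omega'$ gives $c_{\Omega'}=\mu^\star(\Omega')\le c_\Omega-\eta$.
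\end{proof}

\begin{rema}\label{outer}
If $f$ is bounded and continuous in a neighborhood of $\overline\Omega$, the ergodic constant is also continuous from outside. Let $(c_\rho,u_\rho)$ be an ergodic pair in $\Omega_{-\rho}=\{d>-\rho\}$, so that $c_\Omega\le c_\rho\le|f|_\infty$. Apply Lemma \ref{barrier} with a constant $0<b<\min b_0$ and with $K>|f|_\infty+|c_\Omega|$, and normalize $\min_{d=\delta}u_\rho=0$. For $2\rho\le\delta$, comparison gives
$$u_\rho\ge b\big(h(d+2\rho)-h(\delta)\big)\qquad\hbox{in }\{-\rho<d\le\delta\}.$$
Thus $u_\rho\to+\infty$ uniformly on $\partial\Omega$ as $\rho\to0$. Given $\mu>c_\Omega$, take $\varphi\in\mathcal C(\overline\Omega)$ with $G[\varphi]\le f+\mu$. For small $\rho$, Lemma \ref{touch} applies to $\varphi-u_\rho$ in $\Omega$ and gives $c_\rho\le\mu$. Hence $c_\rho\to c_\Omega$.

By monotonicity, $c_{U_n}\to c_\Omega$ for all $\mathcal C^2$ domains $U_n$ such that $\Omega_{\rho_n}\subset U_n\subset\Omega_{-\rho_n}$ with $\rho_n\to0$.
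\end{rema}

\end{document}
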